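\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[text={5.8in,8.4in},centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\O{\mathcal O}
\def\p{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Div}{div}

\title[Non-uniqueness in the fractional Calder\'on problem]{Non-uniqueness in the fractional Calder\'on problem for H\"older continuous and for subelliptic conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

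\begin{document}

\begin{abstract}
We study the recovery of an anisotropic conductivity $\gamma$ on a bounded domain from a local source-to-solution map for the Dirichlet operator $(-\Div\gamma\nabla)^\alpha$. In dimensions three and higher we construct continuous families of uniformly elliptic conductivities that have the same data for all orders $\alpha$, although no two of them are related by a change of variables. They are H\"older continuous of every order less than one, they can be taken arbitrarily close to any smooth conductivity, and the observation region need only avoid a small neighborhood of one boundary point. The operators also have the same eigenvalues and the same normalized eigenfunctions on the observation region, so uniqueness fails in the corresponding Gel'fand problem too. In dimensions four and higher we obtain such families among H\"ormander sums of squares whose coefficients lie in every Gevrey class of order greater than one.
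\end{abstract}

\maketitle

\section{Introduction and the main results}

\subsection{Fractional conductivity equation}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded connected open set with smooth boundary. A {\em conductivity} is a continuous field $\gamma$ of real, symmetric, positive definite matrices on $\overline\Omega$. We write $L_\gamma=-\Div\gamma\nabla$ for the self-adjoint operator on $L^2(\Omega)$ defined by the closure of the form
\[
\int_\Omega\gamma\nabla v\cdot\nabla\bar v,\qquad v\in\mathcal C_0^\infty(\Omega).
\]
Its spectrum is bounded away from zero. Hence, for $\alpha>0$ and $f\in L^2(\Omega)$, the equation
\begin{equation}\label{pf}
L_\gamma^\alpha v=f\quad\text{in }\Omega
\end{equation}
has a unique solution, the power being taken in the spectral sense.

\subsection{The inverse problem and our main results}

\begin{definition}[Source-to-solution map]
For a nonempty open set $\O\subset\Omega$ and $f\in\mathcal C_0^\infty(\O)$, put
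\[
\mathscr L^{\alpha,\O}_\gamma f=v|_{\O},
\]
where $v$ solves \eqref{pf}.
\end{definition}

The fractional Calder\'on problem asks whether $\mathscr L^{\alpha,\O}_\gamma$ determines $\gamma$ up to a change of variables. A bi-Lipschitz map $\Theta$ of $\Omega$ onto itself acts on conductivities by
\begin{equation}\label{push}
\Theta_*\gamma=\frac{D\Theta\,\gamma\,D\Theta^{T}}{|\det D\Theta|}\circ\Theta^{-1}.
\end{equation}
The data are unchanged if $\Theta$ preserves volume and fixes $\O$ pointwise. To make our negative results as strong as possible, we call $\gamma$ and $\gamma'$ {\em equivalent} whenever $\gamma'=\Theta_*\gamma$ almost everywhere for some bi-Lipschitz $\Theta$, with no further restriction.

Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, concave and increasing, with $\omega(0)=0$. We denote by $\mathcal C^\omega$ the space of functions with finite norm
\[
\|a\|_{\mathcal C^\omega}=\sup|a|+\sup_{p\neq q}\frac{|a(p)-a(q)|}{\omega(|p-q|)}.
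\]
We assume that $\omega$ violates the Osgood condition, that is,
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r)}<\infty .
\end{equation}
For example, $\omega(r)$ may equal $r\log^2(1/r)$ for small $r$. In that case $\mathcal C^\omega$ is contained in every H\"older class of order less than one.

\begin{theorem}\label{thm_holder}
Let $n\geq3$ and let $\omega$ satisfy \eqref{osgood}. Let $\gamma_\star$ be a smooth conductivity, let $V\subset\R^n$ be an open set that meets $\p\Omega$, and suppose that $\O=\Omega\setminus\overline V$ is nonempty. For every $\varepsilon>0$ there are conductivities $\gamma_s$, $0\leq s\leq1$, with
\[
\gamma_s=\gamma_\star\ \text{ on }\O,\qquad\|\gamma_s-\gamma_\star\|_{\mathcal C^\omega(\overline\Omega)}<\varepsilon,
\]
that have the following properties.
\begin{enumerate}
\item[(i)] For every $\alpha>0$ the map $\mathscr L^{\alpha,\O}_{\gamma_s}$ is independent of $s$. More generally, $(F(L_{\gamma_s})f)|_\O$ is independent of $s$ for every $f\in L^2(\O)$ and every bounded Borel function $F$.
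\item[(ii)] The operators $L_{\gamma_s}$ have the same eigenvalues with the same multiplicities. Their eigenspaces have orthonormal bases whose restrictions to $\O$ are independent of $s$.
\item[(iii)] If $s\neq s'$, then $\gamma_s$ and $\gamma_{s'}$ are not equivalent.
\end{enumerate}
\end{theorem}

The theorem has a consequence for smooth conductivities: an a priori H\"older bound gives no stability estimate, however weak.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm_holder} there are two sequences $\sigma_k,\sigma_k'$ of smooth conductivities, uniformly elliptic, bounded in $\mathcal C^\omega$ and equal to $\gamma_\star$ on $\O$, such that
\[
\lim_{k\to\infty}\big\|\mathscr L^{\alpha,\O}_{\sigma_k}-\mathscr L^{\alpha,\O}_{\sigma'_k}\big\|_{L^2(\O)\to L^2(\O)}=0\quad\text{for all }\alpha>0,
\]
whereas $\inf_k\inf_\Theta\|\sigma_k-\Theta_*\sigma_k'\|_{L^\infty(\Omega)}>0$.
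\end{corollary}

If ellipticity is relaxed to H\"ormander's bracket condition, the same phenomenon occurs with coefficients that are almost analytic.

\begin{definition}\label{def_sub}
A {\em subelliptic conductivity} is a matrix field $\gamma=\sum_{a=1}^{n-1}e_a\otimes e_a$, where $e_1,\ldots,e_{n-1}$ are smooth, pointwise independent vector fields on $\overline\Omega$ that span $\R^n$ together with their brackets $[e_a,e_b]$.
\end{definition}

The operator $L_\gamma=\sum e_a^*e_a$ is defined by its form as before. Recall that a function belongs to the Gevrey class $\mathscr G^\nu$ if, on each compact set, its derivatives of order $k$ are bounded by $C^{k+1}k^{\nu k}$. We put $\mathscr G^{1+}=\bigcap_{\nu>1}\mathscr G^\nu$. This class contains cutoff functions, see \cite[Section 1.3]{Hor}.

\begin{theorem}\label{thm_sub}
Let $n\geq4$, let $\p\Omega$ be of class $\mathscr G^{1+}$, and let $V$ and $\O$ be as in Theorem~\ref{thm_holder}. There are subelliptic conductivities $\gamma_s\in\mathscr G^{1+}(\overline\Omega)$, $0\leq s\leq1$, that agree on $\O$, define strictly positive operators, and satisfy {\em(i)} and {\em(ii)}. No two of them are related through \eqref{push} by a smooth diffeomorphism of $\Omega$.
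\end{theorem}

Both theorems come from a positive solution $h$ of $\Div\gamma\nabla h=0$ that equals one on $\O$ but is not constant. Conjugation by $h$ replaces $\gamma$ by $h^2\gamma$ and Lebesgue measure by $h^2$ times Lebesgue measure, and it does so at all frequencies at once. A diffeomorphism with Jacobian $h^2$ then restores Lebesgue measure. Neither step is visible on $\O$.

\begin{remark}
The results have two limitations. First, they need an unobserved piece of the boundary. On a closed manifold the function $h$ would be constant. Second, in Theorem~\ref{thm_holder} the travel time metrics $\gamma_s^{-1}$ are isometric to one another. What the data fail to determine is the density of Lebesgue measure relative to the volume of that metric. Thus we do not settle the problem of \cite{Fei} for the Laplace--Beltrami operator of a H\"older metric.

The regularity is close to the best that this mechanism allows. Unique continuation forces $h\equiv1$ for Lipschitz conductivities \cite{GL} and for real-analytic subelliptic ones \cite{Bony}.
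\end{remark}

\subsection{Motivation}
Feizmohammadi \cite{Fei} showed that a fractional source-to-solution map on a closed manifold contains the local spectral data of the Laplacian. A non-local measurement is therefore as rich as a measurement at all frequencies. One might hope that this large surplus of information makes up for a lack of regularity or of ellipticity in the medium. The theorems above show that on a domain with boundary it does not, even when nearly the whole domain is observed.

The statement also has a physical reading. By (i), the heat equations $\p_\tau v=\Div\gamma_s\nabla v$ describe inequivalent media, all with unit heat capacity, that no experiment performed in $\O$ can tell apart, however long it lasts. The same is true of the wave and Schr\"odinger equations.

\subsection{Previous literature}
The fractional Calder\'on problem was introduced in \cite{GSU}, and fractional powers of $-\Div\gamma\nabla$ with unknown $\gamma$ were considered in \cite{GhUh}. For smooth closed manifolds, uniqueness was proved in \cite{Fei} under a Gevrey condition on the observation region, and in \cite{FGKU} without it. Exterior data are treated in \cite{FGKRSU} and unknown potentials in \cite{FKU}. These works end with the Boundary Control method of Belishev and Kurylev \cite{BK}, which rests on unique continuation. We refer to \cite{KKL} for that method and for the role in it of conjugation by a function, and to \cite{AKKLT,HL} for stability under Ricci curvature bounds.

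The local anisotropic Calder\'on problem has recently been solved for smooth metrics \cite{OA1}, see also \cite{CFKU}. Several counterexamples are known at a single frequency. Daud\'e, Kamran and Nicoleau \cite{DKN} treated H\"older metrics with partial data at frequency zero. The works \cite{DHKN,DEHKN} concern one nonzero frequency, and \cite{OA2} concerns bounded measurable conductivities at frequency zero. Ylinen \cite{Yl} has examples at all frequencies in which the sources and the receivers lie in disjoint sets. To our knowledge, Theorems~\ref{thm_holder} and~\ref{thm_sub} are the first examples with continuous conductivities in which sources and receivers share an open set and the data agree at all frequencies.

We borrow three ideas. The use of a harmonic function that is constant on an open set as a conformal factor is from \cite{DKN}. The combination of a conformal factor with a diffeomorphism of prescribed Jacobian is from \cite{DHKN}. The passage from one Fourier mode to the next in Section~\ref{sec_ucp} is the method of Pli\'s \cite{Plis}, Miller \cite{Miller} and Mandache \cite{Man}, and the elliptic case of Proposition~\ref{main_prop} is essentially Mandache's theorem. We prove it together with the subelliptic case. Bahouri \cite{Bah} disproved unique continuation for sums of squares with an added potential, but here it is essential that the equation have no lower order terms.

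\section{Solutions that vanish on a half space}\label{sec_ucp}

We write points of $\R^n$ as $(t,x')$, where $x'=(x,y,\ldots)$, and we call the fourth coordinate $z$ when $n\geq4$. Two cases are treated together:
\[
\text{(E)}\quad X=a(t)\p_x,\qquad\qquad\text{(S)}\quad X=\p_x+t\p_z .
\]
In both cases $Y=\p_y$. Let $\Delta''$ be the Laplacian in the last $n-3$ variables in case (E), and in the last $n-4$ variables in case (S). Given a real symmetric $2\times2$ matrix function $E$, and writing $(Z_1,Z_2)=(X,Y)$, we set
\begin{equation}\label{P}
P=\p_t^2+X^2+Y^2+\Delta''+\sum_{i,k=1}^2Z_iE_{ik}Z_k .
\end{equation}
The fields $X$ and $Y$ are divergence free, so $P=\Div A\nabla$ for a symmetric matrix field $A$. This section is devoted to the following statement.

\begin{proposition}\label{main_prop}
In each of the two cases, and for every $\eta>0$, there are $T\in(0,\eta)$, a smooth matrix function $E$ with $\|E\|_{\mathcal C^1(\R^n)}<\eta$, and a real function $u\in\mathcal C^\infty(\R^n)$ such that
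\[
Pu=0\ \text{ on }\R^n,\qquad u=0\ \text{ for }t\geq T,\qquad u=1\ \text{ on }\{t=y=0\}.
\]
In case {\em(E)} the coefficient $a$ can be chosen with $\|a-1\|_{\mathcal C^\omega(\R)}<\eta$. In case {\em(S)} both $E$ and $u$ belong to $\mathscr G^{1+}$.
\end{proposition}

The first lemma switches a mode on or off in the presence of a much larger one.

\begin{lemma}\label{lem_switch}
Let $Z_1,Z_2$ be the fields $X,Y$ in either order. Let $\theta_1,\theta_2$ be linear functions of $(x,y)$ in case {\em(E)}, and of $(x,y,z)$ in case {\em(S)}. Suppose that on an interval of values of $t$,
\[
Z_i\theta_i=\kappa_i(t)>0,\qquad Z_1\theta_2=Z_2\theta_1=0 ,
\]
and let $F_i(t)>0$ solve $F_i''=\kappa_i^2F_i$. For a smooth function $\chi(t)$ put
\[
\beta=\frac{2(\chi''F_2+2\chi'F_2')}{\kappa_1\kappa_2F_1},\qquad E_{12}=\beta\sin\theta_1\sin\theta_2,\qquad E_{22}=0,
\]
\[
E_{11}=\beta\,\frac{\kappa_2}{\kappa_1}\Big(\frac12\cos\theta_1\cos\theta_2-\chi\frac{F_2}{F_1}\sin^2\theta_2\Big).
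\]
Then $u=F_1\cos\theta_1+\chi F_2\cos\theta_2$ satisfies $Pu=0$.
\end{lemma}

\begin{proof}
The part of $P$ that does not involve $E$ maps $u$ to
\[
(\chi''F_2+2\chi'F_2')\cos\theta_2=\tfrac12\beta\kappa_1\kappa_2F_1\cos\theta_2 .
\]
Since $Z_1u=-\kappa_1F_1\sin\theta_1$ and $Z_2u=-\kappa_2\chi F_2\sin\theta_2$, we have
\begin{align*}
E_{11}Z_1u+E_{12}Z_2u&=-\tfrac14\beta\kappa_2F_1\sin2\theta_1\cos\theta_2,\\
E_{12}Z_1u&=-\beta\kappa_1F_1\sin^2\theta_1\sin\theta_2 .
\end{align*}
Apply $Z_1$ to the first line and $Z_2$ to the second. The sum is
\[
-\tfrac12\beta\kappa_1\kappa_2F_1(\cos2\theta_1+2\sin^2\theta_1)\cos\theta_2=-\tfrac12\beta\kappa_1\kappa_2F_1\cos\theta_2.\qedhere
\]
\end{proof}

The second lemma provides a decaying mode whose frequency increases with $t$.

\begin{lemma}\label{lem_ode}
Let $\lambda,\delta,\ell>0$ satisfy $\delta\leq\lambda/16$ and $\lambda\ell\geq2$. Write $r=t/\ell$ and
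\[
\kappa(t)=\lambda+\delta(r-4).
\]
The equation $g''=\kappa^2g$ has a solution that is positive for $1\leq r\leq 8$, has no zeros in the complex sector
\[
\Sigma=\{9\ell-\varrho e^{i\varphi}:\ 0\leq\varrho\leq\tfrac{17}2\ell,\ |\varphi|\leq\tfrac\pi6\},
\]
and satisfies $|g'/g+\kappa|\leq\delta/2$ on $\Sigma$.
\end{lemma}

\begin{proof}
We look for $g$ with $g'/g=-(\kappa+e)$ and $e(9\ell)=0$. The equation becomes
\[
e'=(2\kappa+e)e-\delta/\ell .
\]
On $\Sigma$ we have $|r-4|\leq5$, so $|\kappa-\lambda|\leq5\lambda/16$. Therefore
\[
\operatorname{Re}\big(e^{i\varphi}(2\kappa+e)\big)\geq\lambda\quad\text{as long as }|e|\leq\lambda/10 .
\]
Along each ray of the sector it follows that $\frac{d}{d\varrho}|e|\leq-\lambda|e|+\delta/\ell$. Hence the solution continues along the whole ray, with $|e|\leq\delta/(\lambda\ell)\leq\delta/2<\lambda/10$. Since $\Sigma$ is star shaped about its vertex, $e$ is holomorphic there. It is real on the real axis, and $g=\exp(-\int(\kappa+e))$ has the stated properties.
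\end{proof}

\begin{proof}[Proof of Proposition~\ref{main_prop}]
{\em Step 1: the parameters.} Starting from a large number $\lambda_0$, define $\lambda_{j+1}=\lambda_j+\delta_j$, where
\begin{align*}
&\ell_j=\lambda_j^{-1/3}, &&\delta_j=\eta_0\lambda_j\,\omega(\ell_j) &&\text{in case (E)},\\
&\ell_j=(\log\lambda_j)^{-2}, &&\delta_j=\lambda_j/16 &&\text{in case (S)}.
\end{align*}
The small constant $\eta_0>0$ is fixed before $\lambda_0$. By \eqref{osgood},
\begin{equation}\label{ratio}
\frac r{\omega(r)}\leq\int_0^r\frac{dr'}{\omega(r')}\to0\quad\text{as }r\to0 .
\end{equation}
Thus, for large $\lambda_0$, in both cases we have $\delta_j\leq\lambda_j/16$, $\lambda_j\ell_j\geq2$ and $\lambda_j\to\infty$. In case (E) we also have $\delta_j\ell_j\geq\eta_0\lambda_j^{1/3}$.

Put $t_0=0$, $t_{j+1}=t_j+9\ell_j$ and $T=9\sum\ell_j$. In case (S), $T\leq C/\log\lambda_0$. In case (E), $\ell_j-\ell_{j+1}\geq c\eta_0\ell_j\omega(\ell_j)$ with an absolute constant $c>0$, and so
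\[
\sum_j\ell_j\leq\frac1{c\eta_0}\sum_j\frac{\ell_j-\ell_{j+1}}{\omega(\ell_j)}\leq\frac1{c\eta_0}\int_0^{\ell_0}\frac{dr}{\omega(r)} .
\]
In either case $T<\min(\eta,1)$ once $\lambda_0$ is large.

{\em Step 2: one cycle.} On $[t_j,t_{j+1}]$ we use the variable $r=(t-t_j)/\ell_j\in[0,9]$ and put $\kappa(t)=\lambda_j+\delta_j(r-4)$. We need a linear function $\theta$ with
\[
X\theta=\kappa(t),\qquad Y\theta=0\qquad\text{for }1\leq r\leq8 .
\]
In case (S) take $\theta=kx+mz$, where the constants are defined by $k+mt=\kappa(t)$. Then $|k|+|m|\leq C\lambda_j/\ell_j$. In case (E) take $\theta=\lambda_jx$ and define
\[
a(t)=1+\eta_0\,\omega(\ell_j)\,b(r),
\]
where $b\in\mathcal C_0^\infty((0,9))$ is a fixed function equal to $r-4$ on $[1,8]$. We set $a=1$ outside $[0,T)$. By the concavity of $\omega$, the $\mathcal C^\omega$ norm of $a-1$ on each cycle is at most $C\eta_0$. As $a-1$ vanishes at the ends of every cycle, its norm on $\R$ is at most $2C\eta_0$. We fix $\eta_0$ so that this is less than $\eta$.

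Let $f_0=e^{-\lambda_0t}$. Suppose that $f_j$, a positive multiple of $e^{-\lambda_jt}$, has been defined. Let $g$ be the translate to this cycle of the solution in Lemma~\ref{lem_ode}, normalized so that $g=f_j$ at $r=2$. Let $f_{j+1}$ be the multiple of $e^{-\lambda_{j+1}t}$ that equals $g$ at $r=7$. On the cycle we define
\[
u=\chi_1(r)f_j\cos\lambda_jy+\chi_2(r)\,g\cos\theta+\chi_3(r)f_{j+1}\cos\lambda_{j+1}y .
\]
Here $\chi_1,\chi_2,\chi_3\in\mathscr G^{1+}(\R)$ are fixed functions with values in $[0,1]$ such that
\begin{itemize}
\item $\chi_1=1$ for $r\leq\frac52$ and $\chi_1=0$ for $r\geq3$;
\item $\chi_2=1$ on $[\frac32,\frac{15}2]$ and $\chi_2=0$ outside $[1,8]$;
\item $\chi_3=0$ for $r\leq6$ and $\chi_3=1$ for $r\geq\frac{13}2$.
\end{itemize}
By Lemma~\ref{lem_ode},
\[
\big(\log(g/f_j)\big)'\geq\delta_j/2\ \text{ for }r\in[1,3],\qquad\big(\log(f_{j+1}/g)\big)'\geq\delta_j/2\ \text{ for }r\in[6,8].
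\]
Consider the four intervals $[1,\frac32]$, $[\frac52,3]$, $[6,\frac{13}2]$ and $[\frac{15}2,8]$ on which a cutoff varies. On each of them $u$ has the form required in Lemma~\ref{lem_switch}, and the last display gives
\begin{equation}\label{small}
F_2/F_1\leq e^{-\delta_j\ell_j/4}.
\end{equation}
We define $E$ on these intervals by that lemma, and we put $E=0$ on the rest of the cycle. For $t\leq0$ put $u=f_0\cos\lambda_0y$ and $E=0$. For $t\geq T$ put $u=0$ and $E=0$. The pieces fit together smoothly on $\{t<T\}$, and $Pu=0$ there.

{\em Step 3: regularity at $t=T$.} On the $j$th cycle each of the three amplitudes is at most $f_j(t_j)$ on the support of its cutoff. All three decay at a rate of at least $\lambda_j/2$. Hence
\begin{equation}\label{amp}
f_j(t_j)\leq e^{-4\lambda_{j-1}\ell_{j-1}}\leq e^{-\delta_j\ell_j/4},\qquad j\geq1 .
\end{equation}
Put $N_j=\lambda_j/\ell_j$. On the $j$th cycle, $u$ and the entries of $E$ are sums of a bounded number of terms $\tilde\chi(r)H$, where $\tilde\chi$ belongs to a fixed finite subset of $\mathscr G^{1+}$. By Lemma~\ref{lem_ode}, each $H$ extends holomorphically to a complex neighborhood of radius $c\ell_j$ of the part of the cycle where $\tilde\chi\neq0$. The logarithmic derivatives of the amplitudes are $O(\lambda_j)$ there. So \eqref{small} and \eqref{amp} give
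\[
|H|\leq C\exp(-\delta_j\ell_j/4+CN_j\varrho)
\]
at complex distance $\varrho\leq c\ell_j$. We apply Cauchy's estimates with $\varrho=\min(c\ell_j,k/N_j)$ and then the Leibniz rule. For every $\nu>1$ and $k\geq0$ this yields
\begin{equation}\label{der}
|\nabla^kE|+|\nabla^ku|\leq C_\nu^{k+1}\big(N_j+k^\nu/\ell_j\big)^k\,e^{-\delta_j\ell_j/4}
\end{equation}
on the $j$th cycle, for $j\geq1$. The bound for $E$ also holds for $j=0$, and $C_\nu$ is independent of $j$ and $\lambda_0$.

In both cases $\delta_j\ell_j$ grows at least like a positive power of $N_j$. Thus all derivatives of $u$ and $E$ tend to zero uniformly as $t\to T$. Both are therefore smooth on $\R^n$, and $Pu=0$ everywhere. Moreover $\|E\|_{\mathcal C^1}<\eta$ if $\lambda_0$ is large.

In case (S) write $R=\delta_j\ell_j$. For every $\tau>0$ we have $N_j\leq C_\tau R^{1+\tau}$ and $\ell_j^{-1}\leq C_\tau R^\tau$. Since $R^pe^{-R/4}\leq(4p)^p$, the right side of \eqref{der} is at most $C^{k+1}k^{(\nu+\tau)k}$, uniformly in $j$. As $\nu>1$ and $\tau>0$ are arbitrary, $E$ and $u$ belong to $\mathscr G^{1+}$.
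\end{proof}

\section{Proof of the main theorems via a hidden gauge transformation}

We begin with an integral that distinguishes inequivalent conductivities. For a conductivity $\gamma$ put $Q=n$ and $\varpi_\gamma=(\det\gamma)^{1/2}$. For a subelliptic conductivity put $Q=n+1$ and
\[
\varpi_\gamma=\Big(\sum_{a<b}\det\big(e_1,\ldots,e_{n-1},[e_a,e_b]\big)^2\Big)^{1/2}>0 .
\]
Two frames for the same $\gamma$ differ by an orthogonal matrix, and the bracket is tensorial modulo the span of the frame. Hence $\varpi_\gamma$ depends on $\gamma$ only. In both cases we define
\[
J(\gamma)=\int_\Omega\varpi_\gamma^{2/(Q-2)} .
\]

\begin{lemma}\label{lem_inv}
For a smooth positive function $m$ we have $\varpi_{m\gamma}=m^{Q/2}\varpi_\gamma$. Moreover $J(\Theta_*\gamma)=J(\gamma)$, where $\Theta$ is bi-Lipschitz in the elliptic case and is a smooth diffeomorphism in the subelliptic case.
\end{lemma}

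\begin{proof}
The first claim is clear in the elliptic case. In the subelliptic case each $e_a$ is multiplied by $m^{1/2}$, and each bracket is multiplied by $m$ modulo the span of the frame.

Replacing $\gamma$ by $(D\Theta\,\gamma\,D\Theta^T)\circ\Theta^{-1}$ multiplies $\varpi_\gamma$, at corresponding points, by $|\det D\Theta|$. Together with the first claim this gives
\[
\varpi_{\Theta_*\gamma}\circ\Theta=|\det D\Theta|^{1-Q/2}\varpi_\gamma .
\]
In the elliptic case this is an algebraic identity, valid almost everywhere. The second claim follows by changing variables.
\end{proof}

\begin{lemma}\label{lem_gauge}
Let $\gamma$ be a conductivity or a subelliptic conductivity. Let $h\in\mathcal C^\infty(\overline\Omega)$ be positive and satisfy $\Div\gamma\nabla h=0$ weakly in $\Omega$. Let $\Phi$ be a smooth diffeomorphism of $\overline\Omega$ with $\det D\Phi=h^2$. Assume that $h=1$ and $\Phi=\mathrm{Id}$ on $\O$, and put $\gamma'=\Phi_*(h^2\gamma)$. Then
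\[
Uv=h\cdot(v\circ\Phi)
\]
is unitary on $L^2(\Omega)$ and satisfies $L_\gamma U=UL_{\gamma'}$. Moreover $(Uv)|_\O=v|_\O$ for all $v\in L^2(\Omega)$, and $Uf=f$ for all $f\in L^2(\O)$.
\end{lemma}

\begin{proof}
Unitarity follows from $\det D\Phi=h^2$, and the last two assertions are immediate. The operator $U$ maps $\mathcal C_0^\infty(\Omega)$ onto itself. For $v$ in this space and $w=v\circ\Phi$,
\[
\gamma\nabla(hw)\cdot\nabla(h\bar w)=h^2\gamma\nabla w\cdot\nabla\bar w+\gamma\nabla h\cdot\nabla(h|w|^2).
\]
The last term has integral zero by the equation for $h$. The first term on the right has integral $\int_\Omega\gamma'\nabla v\cdot\nabla\bar v$. Thus $U$ intertwines the two forms on $\mathcal C_0^\infty(\Omega)$. It therefore intertwines their closures and the associated operators.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_holder} and~\ref{thm_sub}]
We use case (E) of Proposition~\ref{main_prop} for the first theorem and case (S) for the second. In the second case all cutoff functions below are taken in $\mathscr G^{1+}$.

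{\em Step 1: two caps at the boundary.} Choose volume preserving affine coordinates $(t,x')$ centered at a point of $V\cap\p\Omega$, in which $\Omega$ is given near the origin by
\[
d:=t-\psi_\star(x')>0,\qquad\psi_\star(0)=0,\quad\nabla\psi_\star(0)=0 .
\]
In the elliptic case we also arrange that $\gamma_\star(0)=c_\star I$ with $c_\star>0$. For small $\rho>0$, consider the half box and the cube
\[
B=\{0\leq d<\rho,\ |x_i'|<\rho\},\qquad K=(-2\rho,2\rho)^n .
\]
Then $B\subset\frac34K$ and $\overline K\subset V$. Let $p_1,p_2\in\R^{n-1}$ be the points $(\pm\rho/2,0,\ldots,0)$, and put
\[
\psi(x')=\rho^{-2}|x'-p_1|^2|x'-p_2|^2,\qquad S(t,x')=(d+\psi(x'),x').
\]
The shear $S$ preserves volume. On $K$ it satisfies $|DS-I|\leq C\rho$ and $|D^2S|\leq C$, with $C$ independent of $\rho$. By cutting off $\psi-\psi_\star$ away from $K$, we regard $S$ as a diffeomorphism of $\R^n$.

Take $A$, $u$ and $T$ from Proposition~\ref{main_prop}, with $\eta$ small depending on $\rho$. Put $\tilde A=(S^{-1})_*A$. Then $u\circ S$ solves $\Div\tilde A\nabla(u\circ S)=0$. In $\overline\Omega\cap K$ it is supported in
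\[
\{d\geq0,\ d+\psi(x')\leq T\}.
\]
For small $\eta$ this set is the union of two disjoint compact subsets $D_1,D_2$ of $B$, lying over small neighborhoods of $p_1$ and $p_2$. Let $u_i$ be equal to $u\circ S$ on $D_i$ and to zero elsewhere in $\overline\Omega$. Each $u_i$ is smooth on $\overline\Omega$ and solves the same equation in $\Omega$. Neither vanishes identically, since $u(0,p_i)=1$.

We may assume that
\begin{equation}\label{mean}
\int_\Omega u_1\neq0 .
\end{equation}
Indeed, let $\phi\geq0$ be a nonzero cutoff function supported so close to $p_1$ that $u(\psi(x'),x')>0$ on its support. If $\psi$ is replaced by $\psi+\tau\phi$, the derivative of $\int u_1$ at $\tau=0$ is
\[
-\int u(\psi(x'),x')\phi(x')\,dx'<0 .
\]
So an arbitrarily small $\tau$ achieves \eqref{mean} and preserves the properties above.

{\em Step 2: the conductivity $\gamma_0$.} Let $m=1+(m_2-1)\zeta$. Here $\zeta$ is a fixed cutoff function that equals one near $D_2$ and zero near $D_1$, and the constant $m_2$, close to one, will be chosen in Step 3.

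In the subelliptic case put $\gamma_0=m\tilde A$. The matrix $A$ has a frame consisting of $\p_t$, the two fields $(I+E)^{1/2}(X,Y)^T$, and the coordinate fields that occur in $\Delta''$. Since $[\p_t,X]=\p_z$, the field $\gamma_0$ is a subelliptic conductivity of class $\mathscr G^{1+}$. The shear preserves $\p_t$, so the form of $\gamma_0$ dominates a multiple of $\|\p_tv\|_{L^2}^2$. Hence $L_{\gamma_0}$ is strictly positive by the Poincar\'e inequality.

In the elliptic case put
\[
\gamma_0=\gamma_\star+\zeta_\rho\,(c_\star m\tilde A-\gamma_\star),
\]
where $\zeta_\rho\in\mathcal C_0^\infty(K)$ has values in $[0,1]$, equals one on $\frac34K$, and satisfies $|\nabla\zeta_\rho|\leq C/\rho$. If we had $A=I$ and $m=1$, the second term would be bounded by $C\rho$ and would have Lipschitz constant at most $C$. Its $\mathcal C^\omega$ norm would then be at most $C\rho+C\rho/\omega(\rho)$, which is small by \eqref{ratio}. Thus $\|\gamma_0-\gamma_\star\|_{\mathcal C^\omega}$ is as small as we please if we take first $\rho$, then $\eta$, and then $|m_2-1|$ small enough.

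In both cases $\gamma_0$ is a constant multiple of $\tilde A$ near each $D_i$. Therefore
\[
\Div\gamma_0\nabla u_1=\Div\gamma_0\nabla u_2=0\quad\text{in }\Omega .
\]

{\em Step 3: the family.} By \eqref{mean} and the implicit function theorem, there is a real-analytic function $s_1(s)$, defined near zero and with $s_1(0)=0$, such that
\[
h_s=1+s_1(s)u_1+su_2\quad\text{satisfies}\quad\int_\Omega(h_s^2-1)=0 .
\]
For small $s$ the function $h_s$ is positive, and it does not depend on $m_2$. Apply Proposition~\ref{prop_moser} in the volume preserving coordinates $(d,x')$. It gives a diffeomorphism $\Phi_s$ of $\overline\Omega$, equal to the identity outside $B$, with $\det D\Phi_s=h_s^2$ and $\Phi_0=\mathrm{Id}$. We define
\[
\gamma_s=(\Phi_s)_*(h_s^2\gamma_0).
\]
Then $\gamma_s=\gamma_0$ on $\O$. In the subelliptic case $\gamma_s$ is again a subelliptic conductivity of class $\mathscr G^{1+}$.

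Let $U_s$ be the unitary operator of Lemma~\ref{lem_gauge}. For $f\in L^2(\O)$,
\[
\big(F(L_{\gamma_s})f\big)\big|_\O=\big(U_sF(L_{\gamma_s})f\big)\big|_\O=\big(F(L_{\gamma_0})U_sf\big)\big|_\O=\big(F(L_{\gamma_0})f\big)\big|_\O .
\]
Since $\lambda^{-\alpha}$ is bounded on the spectrum, this proves (i). The operator $U_s^{-1}$ maps an orthonormal basis of an eigenspace of $L_{\gamma_0}$ to one of the corresponding eigenspace of $L_{\gamma_s}$, and it does not change restrictions to $\O$. This proves (ii).

Next put $q=2Q/(Q-2)>2$. By Lemma~\ref{lem_inv},
\[
J(\gamma_s)=J(h_s^2\gamma_0)=C_0+J_1(s_1(s))+m_2^{q/2}J_2(s),
\]
where $C_0$ is independent of $s$ and
\[
J_i(\tau)=\int_{D_i}(1+\tau u_i)^q\,w .
\]
Here $w$ is a positive continuous function independent of $m_2$. The function $J_2$ is strictly convex, so it is not constant. Consequently there is at most one value of $m_2$ for which $J(\gamma_s)$ is constant near $s=0$, and we choose $m_2$ different from it.

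The function $s\mapsto J(\gamma_s)$ is now real-analytic and nonconstant, hence strictly monotone on some interval $[0,s_0]$. By Lemma~\ref{lem_inv}, no two of the $\gamma_s$, $0\leq s\leq s_0$, are related by a change of variables.

Finally, $h_s\to1$ and $\Phi_s\to\mathrm{Id}$ in $\mathcal C^\infty(\overline\Omega)$ as $s\to0$. In the elliptic case write
\[
\gamma_s-\gamma_\star=(\Phi_s)_*\big(h_s^2(\gamma_0-\gamma_\star)\big)+\big((\Phi_s)_*(h_s^2\gamma_\star)-\gamma_\star\big).
\]
For small $s$ the first term has $\mathcal C^\omega$ norm at most $2\|\gamma_0-\gamma_\star\|_{\mathcal C^\omega}$. The second tends to zero in $\mathcal C^\infty$. Decreasing $s_0$ and rescaling the parameter to $[0,1]$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take two distinct members $\gamma,\gamma'$ of the family. The differences $\gamma-\gamma_\star$ and $\gamma'-\gamma_\star$ are supported in a compact subset of $\overline\Omega\cap V$. Reflect them across $\{d=0\}$, mollify, and add $\gamma_\star$ back. This gives smooth conductivities $\sigma_k,\sigma_k'$ that are bounded in $\mathcal C^\omega$, equal $\gamma_\star$ on $\O$, and converge uniformly to $\gamma,\gamma'$.

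Uniform convergence of the coefficients implies norm convergence of the inverses of the operators, and hence of their powers of order $\alpha$. The first claim then follows from (i).

For the second claim, note that $|J(\sigma_k)-J(\Theta_*\sigma_k')|$ is independent of $\Theta$ and tends to $|J(\gamma)-J(\gamma')|>0$. Since $J$ is uniformly continuous on bounded sets of conductivities in $L^\infty$, the claim follows after discarding finitely many $k$.
\end{proof}

\appendix

\section{A variant of Moser's theorem with control of the support}

We need Moser's theorem on volume forms \cite{Moser} for a density that may differ from one on a face of the domain. The proof is Moser's, with an explicit choice of the vector field.

\begin{proposition}\label{prop_moser}
Let $B=[0,\rho)\times(-\rho,\rho)^{n-1}$. Let $f\in\mathcal C^\infty(B)$ have compact support in $B$, with $f>-1$ and $\int_Bf=0$. Then there is a diffeomorphism $\Phi$ of $B$, equal to the identity outside a compact set, such that $\det D\Phi=1+f$.

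If $f\in\mathscr G^{1+}$, then $\Phi$ and $\Phi^{-1}$ are of class $\mathscr G^{1+}$. If $f\to0$ in $\mathcal C^\infty$ with supports in a fixed compact set, then $\Phi\to\mathrm{Id}$ in $\mathcal C^\infty$.
\end{proposition}

\begin{proof}
Write the coordinates as $(x_1,\ldots,x_n)$ and extend $f$ by zero. Fix $\phi\in\mathscr G^{1+}(\R)$ with support in $(0,\rho)$ and integral one. Put $f_0=f$ and
\[
f_k=\phi(x_1)\cdots\phi(x_k)\int f\,dx_1\cdots dx_k,\qquad1\leq k\leq n,
\]
so that $f_n=0$. The difference $f_{k-1}-f_k$ has integral zero on every line parallel to the $k$th axis. Hence its primitive
\[
\xi_k=\int_{-\infty}^{x_k}(f_{k-1}-f_k)
\]
in that variable is smooth on $B$ and compactly supported in $B$. The vector field $\xi=(\xi_1,\ldots,\xi_n)$ satisfies $\Div\xi=f$, and it is tangent to the face $\{x_1=0\}$.

For $0\leq\tau\leq1$ put $\mu_\tau=1+(1-\tau)f>0$, and let $\Phi^\tau$ be the flow of the time dependent field $\xi/\mu_\tau$. This flow preserves $B$. Since $\p_\tau\mu_\tau+\Div\xi=0$, the quantity $(\mu_\tau\circ\Phi^\tau)\det D\Phi^\tau$ is independent of $\tau$. Thus $\Phi=\Phi^1$ has Jacobian $1+f$.

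The field $\xi$ depends linearly and continuously on $f$, which gives the last assertion. The Gevrey regularity follows because the flow of a vector field of class $\mathscr G^\nu$ is of class $\mathscr G^\nu$ in the initial point, forward and backward in time \cite{Kom}.
\end{proof}

\end{document}
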